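\documentclass[twocolumn,aps,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title{Optimal Localizability of Unitary Tachyonic Fermions\\
and Neutrinoless Double Beta Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known quantizations of the tachyonic Dirac equation give up either
unitarity or locality. Jentschura and Wundt obtained a local
anticommutator by admitting complex energies and negative norms, while the
existing theories with positive norm are nonlocal at arbitrarily short
distances. We show that both requirements can be met exactly up to a finite
distance $L$, and we determine the largest possible $L$. A field of
tachyonic mass $m$ on a positive Hilbert space, whose left-chiral part is
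canonical and microcausal up to $L$, exists if and only if
$m^2+|\mu|^2\le(1-v^2)(2\pi/L)^2$. Here, $v$ is the left-handed
polarization at high energy and $\mu$ is the effective Majorana mass. The
fields are constructed explicitly. They have a nonnegative Hamiltonian in a
preferred frame and a compact propagator. We also find the least
nonlocality of a purely left-handed field, and the optimal range in the
presence of Schwinger terms of any order. Since $\mu$ need not vanish, the
tachyonic Dirac equation does not forbid neutrinoless double beta decay.
\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Tachyonic Dirac Equation}

A spin-$\tfrac12$ particle with the dispersion relation
$E^2=\vec k^2-m^2$, $m>0$, is described by~\cite{Ta1960,ChHaKo1985}
\begin{equation}
\label{dirac}
(\ii\gamma^\mu\partial_\mu-\gamma^5 m)\,\psi(x)=0\,.
\end{equation}
We use the chiral representation, $\gamma^5=\mathrm{diag}(-1,1)$, and write
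$\psi=(\chi,\xi)$. With $\vec p=-\ii\vec\nabla$,
\begin{equation}
\label{chiral}
(\ii\partial_t+\vec\sigma\cdot\vec p)\chi=m\xi\,,\quad
(\ii\partial_t-\vec\sigma\cdot\vec p)\xi=-m\chi\,.
\end{equation}
The first equation can be read as the definition of $\xi$. The second then
becomes
\begin{equation}
\label{kg}
(\partial_t^2+\vec p^{\,2}-m^2)\,\chi=0\,.
\end{equation}
It is therefore enough to quantize the left-chiral field $\chi$, which is
also the field that enters the weak current. The difficulty is that plane
waves with $|\vec k|<m$ have imaginary energy, and that the remaining waves
are not complete on $\mathbb{R}^3$.

\subsection{Tachyonic Quantum Fields}

There are two traditional responses. Feinberg~\cite{Fe1967} and Arons and
Sudarshan~\cite{ArSu1968} removed the small momenta of a scalar tachyon and
lost locality. Schroer~\cite{Sc1971} retained them and obtained a local
field with growing modes (see also Ref.~\cite{Ec1970} on spacelike momentum
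spectra). The issue has returned in the discussion of the twin-space
proposal~\cite{PaEtAl2024,Jo2024} and of virtual tachyons~\cite{Jo2026}.

For spin $\tfrac12$, the conserved scalar product is in addition
indefinite. Jentschura and Wundt~\cite{JeWu2012} kept all momenta and both
signs of the norm. They found an equal-time anticommutator with an
unfiltered Dirac $\delta$ and a compact propagator. They attributed the
handedness of the neutrino to the negative norm of the other helicity, and
concluded that neutrinoless double beta decay is forbidden. The price was a
violation of unitarity and a vacuum that changes under boosts.

Rembieli\'nski~\cite{Re1997} and Radzikowski~\cite{Ra2010} took the other
route. They used a preferred frame and kept only real energies and one
helicity. Rembieli\'nski, Caban and Ciborowski~\cite{ReCaCi2021} included
both helicities. These theories have positive norm, but their
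anticommutators have nonlocal tails that reach down to zero distance. We
are not aware of a quantization of Eq.~\eqref{dirac} with positive norm
that is local in any open region.

\subsection{Localizability}
\label{defs}

We ask how far locality can extend if unitarity is exact. By a
{\em unitary field} we mean an operator-valued distribution that solves
Eq.~\eqref{dirac} on a Hilbert space of positive metric, with unitary
space-time translations. An invariant unit vector $|0\rangle$ is assumed to
lie in the domain of the smeared fields and their adjoints. We do not
assume a Fock structure, rotational invariance or a conserved lepton
number.

Let a star denote the adjoint of each component, without transposition, and
put $\varepsilon=\ii\sigma_2$ and $\chi^c=\varepsilon\chi^*$. All
anticommutators of $\chi$ and $\chi^\dagger$ are collected in the
$4\times4$ matrix
\begin{equation}
\label{K}
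K(x-y)=\langle0|\{\Phi(x),\Phi^\dagger(y)\}|0\rangle\,,\quad
\Phi=\begin{pmatrix}\chi\\ \chi^c\end{pmatrix}.
\end{equation}
With $r=|\vec r|$, we call the field {\em canonical up to $L$} if
\begin{equation}
\label{can}
K(0,\vec r)=\delta^3(\vec r)\qquad\text{for } r<L\,,
\end{equation}
and {\em causal up to $L$} if
\begin{equation}
\label{caus}
K(t,\vec r)=0\qquad\text{for } |t|<r\,,\;\; |t|+r<L\,.
\end{equation}
Condition~\eqref{can} is the localizability of Ref.~\cite{JeWu2012} for
$\chi$, restricted to a ball of diameter $L$. Condition~\eqref{caus} is
microcausality in the double cone over that ball. It carries over to $\xi$
by differentiation.

\subsection{Implications of Unitarity}

Two numbers characterize such a field. One is its left-handed polarization
$v$ at high energy, so that $(1-v)/2$ is the fraction of neutrinos created
with the wrong helicity. The other is the effective Majorana mass $\mu$.
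Both are defined in Eq.~\eqref{vmu} below. Our main result is as follows.

{\em A unitary field with parameters $v$ and $\mu$ which is canonical and
causal up to $L$ exists if and only if}
\begin{equation}
\label{main}
m^2+|\mu|^2\;\le\;(1-v^2)\,q^2\,,\qquad q\equiv\frac{2\pi}{L}\,.
\end{equation}
{\em It can then be realized on a Fock space, with a nonnegative
Hamiltonian and a c-number anticommutator.}

We further show that (i)~condition~\eqref{can} alone can be met if and only
if $mL\le2\pi$, and then by a field that contains only left-handed
neutrinos and right-handed antineutrinos; (ii)~for $v=1$, the nonlocal part
of $\ii\partial_tK$ on the ball has minimal norm $q-\sqrt{q^2-m^2}$; and
(iii)~if derivatives of $\delta^3$ up to order $2n$ are admitted in
Eq.~\eqref{can}, the largest causal range is $2\pi(n+1)/m$. In particular,
a finite $L$ is unavoidable in any unitary theory.

The mathematical tools have a history in approximation theory. The sum rule
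of Sec.~\ref{solutions} is an elementary case of the quadrature formulas
with nodes at zeros of Bessel functions~\cite{FrOl1993}. The use of the
lowest Dirichlet eigenfunction in band-limited extremal problems goes back
to Yudin~\cite{Yu1981}. The test function behind (iii) is of the type that
solves Logan's problem and its generalizations~\cite{Lo1983,GoIvTi2020}.
What we add is the quantization, and the sharp relation between its range,
its handedness and its Majorana mass.

Section~\ref{solutions} shows that solutions of real energy are complete on
a ball. The fields are constructed in Sec.~\ref{quant}, and their
optimality is proved in Sec.~\ref{limits}. Lorentz invariance and double
beta decay are the subjects of Secs.~\ref{lorentz} and~\ref{bb}, and
Sec.~\ref{conclu} contains the conclusions. We set $\hbar=c=1$ and
$\hat f(\vec k)=\int\dd^3r\,f(\vec r)\,\ee^{-\ii\vec k\cdot\vec r}$.

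\section{Solutions with Real Energy}
\label{solutions}

For $\ell>0$, consider the positive measure
\begin{equation}
\label{comb}
\dd\lambda_\ell(\vec k)=\frac{\dd^3k}{(2\pi)^3}\;a\sum_{n=1}^\infty
\delta(|\vec k|-na)\,,\qquad a=\frac{2\pi}{\ell}\,.
\end{equation}
It contains no momentum below $2\pi/\ell$. Nevertheless,
\begin{equation}
\label{delta}
\int\dd\lambda_\ell(\vec k)\,\ee^{\ii\vec k\cdot\vec r}=\delta^3(\vec r)
\qquad\text{for } r<\ell\,.
\end{equation}
To see this, take a smooth $\varphi$ with compact support in $r<\ell$, and
set $g(s)=s^2\int\dd\Omega_n\,\hat\varphi(s\vec n)$ for real $s$. For each
direction $\vec n$, $\hat\varphi(s\vec n)$ is the one-dimensional Fourier
transform of the integrals of $\varphi$ over planes normal to $\vec n$.
Hence $g$ is an even Schwartz function whose Fourier transform is supported
inside $(-\ell,\ell)$. Only the zeroth term survives in the Poisson
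summation formula, so that
$a\sum_{n\in\mathbb Z}g(na)=\int_{\mathbb R}g\,\dd s$. Since $g(0)=0$,
\begin{equation}
a\sum_{n=1}^\infty g(na)=\int_0^\infty g(s)\,\dd s=(2\pi)^3\varphi(0)\,,
\end{equation}
which is Eq.~\eqref{delta}.

A continuous spectrum is obtained by averaging over $\ell$. Let $F$ be a
smooth probability density supported in an interval $[L,L']$. Then
\begin{subequations}
\label{smooth}
\begin{align}
\dd\lambda(\vec k)&=\int\dd\ell\,F(\ell)\,\dd\lambda_\ell(\vec k)
=w(\vec k)\,\frac{\dd^3k}{(2\pi)^3}\,,\\
w(\vec k)&=\frac{2\pi}{|\vec k|}\sum_{n=1}^\infty
F\Big(\frac{2\pi n}{|\vec k|}\Big)\nonumber\\
&=1+2\sum_{j=1}^\infty\int\dd\ell\,F(\ell)\cos(j|\vec k|\ell)\,,
\end{align}
\end{subequations}
again by Poisson summation. The first form shows that $w$ is smooth,
nonnegative, and zero for $|\vec k|<2\pi/L'$. The second shows that $w-1$
and its derivatives decrease faster than any power of $|\vec k|$.

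From now on, $\lambda$ denotes either $\lambda_L$ or the
average~\eqref{smooth}. Let $\mathcal D$ be the space of smooth
four-component functions with compact support in the ball $r<L/2$.
Equation~\eqref{delta} holds for $\lambda$ when $r<L$, and therefore
\begin{equation}
\label{parseval}
\int\dd\lambda\;\hat g^\dagger\hat f=\langle g,f\rangle\,,
\qquad f,g\in\mathcal D\,,
\end{equation}
where $\langle g,f\rangle=\int\dd^3r\,g^\dagger f$.
{\em For $mL\le2\pi$, the plane waves of real energy thus satisfy an exact
completeness relation on the ball.}

We next need the spinor weights. For $-1\le v\le1$ and complex $\mu$,
define
\begin{equation}
\label{h}
h(\vec k)=\begin{pmatrix}-v\,\vec\sigma\cdot\vec k&\mu\\
\mu^*&v\,\vec\sigma\cdot\vec k\end{pmatrix},\quad
\calC=\begin{pmatrix}0&-\varepsilon\\ \varepsilon&0\end{pmatrix}.
\end{equation}
The matrix $\calC$ is real and symmetric, with $\calC^2=1$. A
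four-component field has the form $(\chi,\chi^c)$ exactly when
$\Phi=\calC\Phi^*$. From
$\varepsilon\vec\sigma^*\varepsilon^{-1}=-\vec\sigma$ one finds
\begin{equation}
\label{reality}
\calC\,h(-\vec k)^*\,\calC=-h(\vec k)\,.
\end{equation}
Also, $h^2=\omega^2$ with $\omega=(v^2\vec k^2+|\mu|^2)^{1/2}$. For
$|\vec k|\ge m$ and $E=(\vec k^2-m^2)^{1/2}$, let
\begin{equation}
\label{Pi}
\Pi_\pm(\vec k)=\frac12\left(1\pm\frac{h(\vec k)}{\max(E,\omega)}\right),
\end{equation}
with $\Pi_\pm=\tfrac12$ if $E=\omega=0$. These matrices are positive
semidefinite, they add up to one, and
$\calC\,\Pi_+(-\vec k)^*\calC=\Pi_-(\vec k)$. Our spinors are the four
columns of $U(\vec k)=\Pi_+(\vec k)^{1/2}$.

\section{Quantized Theory}
\label{quant}

Let $\lambda$ be supported in $|\vec k|\ge m$. Take the fermionic Fock
space over $L^2(\lambda)\otimes\mathbb C^4$, with its usual positive scalar
product, and let $c(\vec k)$ be the column of the four annihilation
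operators. With $k=(E,\vec k)$, the field operator is
\begin{align}
\label{field}
\Phi(x)=\int\dd\lambda(\vec k)\,\big[&U(\vec k)\,c(\vec k)\,
\ee^{-\ii k\cdot x}\nonumber\\
&+\calC\,U(\vec k)^*c^*(\vec k)\,\ee^{\ii k\cdot x}\big]\,.
\end{align}
It obeys $\Phi=\calC\Phi^*$ and Eq.~\eqref{kg}. Its upper half $\chi$ thus
defines an operator solution of Eq.~\eqref{dirac}. Time translations are
generated by the self-adjoint Hamiltonian
\begin{equation}
H=\int\dd\lambda(\vec k)\;E\;c^\dagger(\vec k)\,c(\vec k)\;\ge\;0\,.
\end{equation}
The anticommutator is a c-number. After the substitution
$\vec k\to-\vec k$ in the contribution of the second term of
Eq.~\eqref{field}, it reads
\begin{equation}
\label{Kmodel}
K(t,\vec r)=\int\dd\lambda\;\ee^{\ii\vec k\cdot\vec r}
\left[\Pi_+\ee^{-\ii Et}+\Pi_-\ee^{\ii Et}\right].
\end{equation}
By Eq.~\eqref{delta}, the field is canonical up to $L$.

Now suppose that Eq.~\eqref{main} holds. Then $|v|<1$, and
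\begin{equation}
\label{kappa}
E^2-\omega^2=(1-v^2)(\vec k^2-\kappa^2)\,,\quad
\kappa^2=\frac{m^2+|\mu|^2}{1-v^2}\,,
\end{equation}
with $m\le\kappa\le q$. We choose $\lambda=\lambda_L$. If the inequality is
strict, we may instead choose the smooth measure~\eqref{smooth} with
$L'=2\pi/\kappa$. In both cases $E\ge\omega$ on the support of $\lambda$,
so that
\begin{equation}
\label{Kcos}
K(t,\vec r)=\int\dd\lambda\;\ee^{\ii\vec k\cdot\vec r}
\left[\cos Et-\ii\,h(\vec k)\,\frac{\sin Et}{E}\right].
\end{equation}
The bracket extends to an entire function of $\vec k$, of exponential type
$|t|$. It is the spatial Fourier transform of
$[\ii\partial_t+h(\vec p)]\,\ii\Delta$, where
\begin{equation}
\Delta(t,\vec r)=-\int\frac{\dd^3k}{(2\pi)^3}\,
\ee^{\ii\vec k\cdot\vec r}\,\frac{\sin Et}{E}
\end{equation}
is the invariant commutator function with {\em unrestricted} momenta. By
the Paley--Wiener theorem~\cite{ReSi1975}, $\Delta$ is supported in
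$r\le|t|$. Thus $K$ is the spatial convolution of a distribution supported
in $r\le|t|$ with the Fourier transform of $\lambda$. The latter is
$\delta^3$ plus a term supported in $r\ge L$. This extra term contributes
only at $r\ge L-|t|$, and we obtain
\begin{equation}
\label{Klocal}
K(x)=[\ii\partial_t+h(\vec p)]\,\ii\Delta(x)
\qquad\text{for } |t|+r<L\,.
\end{equation}
The field is causal up to $L$, and
$\ii\partial_tK(0,\vec r)=h(\vec p)\delta^3(\vec r)$ for $r<L$.
{\em This proves that Eq.~\eqref{main} is sufficient.}

For the smooth measure, write
$\langle0|T\,\Phi(x)\Phi^\dagger(0)|0\rangle=\ii S(x)$. The two time
orderings give
\begin{align}
\label{prop}
S(k)&=w(\vec k)\left[\frac{\Pi_+}{k^0-E+\ii\epsilon}
+\frac{\Pi_-}{k^0+E-\ii\epsilon}\right]\nonumber\\
&=w(\vec k)\;\frac{k^0+h(\vec k)}{k^2+m^2+\ii\epsilon}\,.
\end{align}
The left-chiral propagator of Ref.~\cite{JeWu2012} is the upper diagonal
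block with $w=1$ and $v=1$. In Eq.~\eqref{prop}, the poles at imaginary
energy are absent and every residue is positive semidefinite.

For $\mu=0$, the upper and lower halves of $c$ annihilate neutrinos and
antineutrinos. A neutrino of helicity $s=\pm$, and an antineutrino of
helicity $-s$, enter with the weight
\begin{equation}
\label{weights}
\frac12\left(1-s\,\frac{v\,|\vec k|}{E}\right).
\end{equation}
For $v>0$, the polarization is therefore at least $v$ at every momentum. If
one sets $v=1$ in Eq.~\eqref{weights}, the weight for $s=+$ is negative,
because $|\vec k|>E$. These are the negative-norm states of
Ref.~\cite{JeWu2012}.

Unitarity and causality persist when the field is coupled to sources and
detectors. A field smeared in space is a bounded operator, since its
anticommutator with its adjoint is a finite number. Let $V(t)$ be a
Hermitian even polynomial in such fields, with bounded detector operators
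as coefficients, which is norm continuous and acts for a finite time. Its
Dyson series converges in norm to a unitary $S$ matrix. Suppose that
$V=V_1+V_2$ couples two independent detectors to spacelike separated parts
of a double cone of diameter $L$. Then $[V_1(t),V_2(t')]=0$ by
Eq.~\eqref{Klocal}. The $S$ matrix factorizes into two commuting unitaries,
and neither detector can signal to the other. We do not treat pointlike
vertices or the infinite-time limit here.

\section{Limits of Localizability}
\label{limits}

\subsection{Necessity of the Bound}

We now consider an arbitrary unitary field. Since
$\langle0|\{X,X^\dagger\}|0\rangle\ge0$ for every smeared field $X$, the
distribution $K$ is of positive type. By the Bochner--Schwartz
theorem~\cite{ReSi1975},
\begin{equation}
K(x)=\int\dd\rho(k)\,\ee^{-\ii k\cdot x}\,,
\end{equation}
where $\rho$ is a tempered, positive semidefinite matrix measure. By
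Eq.~\eqref{kg}, it is supported on $(k^0)^2=\vec k^2-m^2$, with real $k^0$
of either sign. In particular, $K$ is smooth in $t$ as a distribution in
$\vec r$.

Assume Eq.~\eqref{can}, and let $B$ be the operator with kernel
$\ii\partial_tK(0,\vec r-\vec r\,')$. For $f,g\in\mathcal D$, the first
three moments of $\rho$ are
\begin{subequations}
\label{moments}
\begin{align}
\label{m0}
\int\hat g^\dagger\,\dd\rho\,\hat f&=\langle g,f\rangle\,,\\
\label{m1}
\int k^0\,\hat g^\dagger\,\dd\rho\,\hat f&=\langle g,Bf\rangle\,,\\
\label{m2}
\int(k^0)^2\hat f^\dagger\,\dd\rho\,\hat f
&=\|\vec\nabla f\|^2-m^2\|f\|^2\,.
\end{align}
\end{subequations}
The last line follows from the mass-shell condition and from
Eq.~\eqref{m0}, applied to $f$ and its derivatives. Equation~\eqref{m1}
shows that $B$ is symmetric, and the Schwarz inequality gives
\begin{equation}
\label{schwarz}
|\langle g,Bf\rangle|^2\le\|g\|^2
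\left(\|\vec\nabla f\|^2-m^2\|f\|^2\right).
\end{equation}

If the field is also causal up to $L$, the kernel of $B$ vanishes for
$0<r<L$. A distribution supported at a point is a finite sum of derivatives
of $\delta$. On the ball, $B$ is therefore a matrix polynomial
$b(\vec p)$. We may choose $g=b(\vec p)f\in\mathcal D$, with the result
\begin{equation}
\label{bf}
\|b(\vec p)f\|^2\le\|\vec\nabla f\|^2-m^2\|f\|^2\,.
\end{equation}
Multiplying $f$ by a plane wave of large momentum, we see that $b$ has
degree at most one. Thus
\begin{equation}
b(\vec p)=\vec A\cdot\vec p+M\,,
\end{equation}
with Hermitian matrices $A_j$ and $M$. In terms of their $2\times2$ blocks,
we define
\begin{equation}
\label{vmu}
v=-\frac16\sum_{j=1}^3\tr\big(\sigma_jA_j^{11}\big)\,,\qquad
\mu=\frac12\tr M^{12}\,.
\end{equation}
For the causal fields of Sec.~\ref{quant}, $b=h$, and these are the
parameters in Eq.~\eqref{h}.

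Both sides of Eq.~\eqref{bf} are continuous in the Sobolev norm
$(\|f\|^2+\|\vec\nabla f\|^2)^{1/2}$. The inequality therefore extends to
$f=f_0\zeta$, where $\zeta$ is a constant unit spinor and
\begin{equation}
f_0(\vec r)\propto\frac{\sin qr}{r}\,,\qquad r\le\frac L2\,,
\end{equation}
is the normalized Dirichlet ground state of the ball. It satisfies
$\langle f_0,p_jf_0\rangle=0$ and
$\langle p_if_0,p_jf_0\rangle=\delta_{ij}\,q^2/3$. We obtain the matrix
inequality
\begin{equation}
\label{matrix}
\frac{q^2}{3}\sum_jA_j^2+M^2\le q^2-m^2\,.
\end{equation}
Take half the trace of its upper diagonal block, and drop the nonnegative
contributions of $A_j^{12}$ and $M^{11}$. The Schwarz inequality for traces
gives
\begin{equation}
\label{traces}
\sum_j\tr\big(A_j^{11}\big)^2\ge6v^2\,,\quad
\tr\big(M^{12}M^{12\dagger}\big)\ge2|\mu|^2\,.
\end{equation}
Hence $v^2q^2+|\mu|^2\le q^2-m^2$.
{\em This proves that Eq.~\eqref{main} is necessary.}

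The discrete spectrum of $\lambda_L$ is forced when the bound is saturated.
In that case the dropped terms vanish and Eq.~\eqref{traces} holds with
equality, so the upper two rows of $b$ are those of $h$. The condition
$\Phi=\calC\Phi^*$ imposes Eq.~\eqref{reality} on $b$, and thus $b=h$. By
Eq.~\eqref{moments},
\begin{multline}
\int\hat f^\dagger(k^0-h)\,\dd\rho\,(k^0-h)\hat f\\
=\|\vec\nabla f\|^2-m^2\|f\|^2-\|hf\|^2\,.
\end{multline}
The right-hand side tends to zero as $f\to f_0\zeta$, for every $\zeta$. By
Fatou's lemma, $\rho$ is concentrated where $\hat f_0=0$ or where $k^0-h$
is singular. Now
$\hat f_0\propto\sin(|\vec k|L/2)/[|\vec k|(\vec k^2-q^2)]$, and by
Eq.~\eqref{kappa} the matrix is singular only at $|\vec k|=q$. Only the
momenta $|\vec k|=q,2q,\dots$ remain.

\subsection{Helicity}
\label{helicity}

It remains to justify the name given to $v$ for a general field. Let
$\vec\sigma\cdot\vec n\,a_s=s\,a_s$ with $a_s^\dagger a_s=1$, and consider
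the wave packet
\begin{equation}
f(\vec r)=\ee^{\ii\Lambda\vec n\cdot\vec r}\,\varphi(\vec r)
\begin{pmatrix}a_s\\0\end{pmatrix}\in\mathcal D\,,\qquad\|\varphi\|=1\,,
\end{equation}
for $\Lambda\to\infty$. By Eq.~\eqref{m0},
$\hat f^\dagger\dd\rho\,\hat f$ is a probability measure, and the mean
square of $\vec k-\Lambda\vec n$ equals $\|\vec\nabla\varphi\|^2$. On the
mass shell, $|k^0|$ and $|\vec k|$ differ by at most $m$. The mean of
$\big||k^0|-\Lambda\big|$ is therefore bounded. By Eq.~\eqref{m1}, the mean
of $k^0$ is $\Lambda\,a_s^\dagger(\vec n\cdot\vec A^{11})a_s+O(1)$. The
probability of $k^0=0$ thus tends to zero, and that of $k^0>0$ tends to
\begin{equation}
N_s(\vec n)=\tfrac12\big[1+a_s^\dagger(\vec n\cdot\vec A^{11})\,a_s\big]\,.
\end{equation}
If $|0\rangle$ is a ground state, the positive frequencies in $K$ belong to
the ordering $\Phi\,\Phi^\dagger$. Then $N_s$ is the limit of the squared
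norm of $\int\dd^3r\,\Phi^\dagger f\,|0\rangle$, the state that
$\chi^\dagger$ creates with helicity $s$. With
$a_sa_s^\dagger=(1+s\,\vec\sigma\cdot\vec n)/2$, the average over
directions is
\begin{equation}
\overline{N_s}=\tfrac12(1-s\,v)\,.
\end{equation}
So $\eta=(1-v)/2$ is the wrong-helicity fraction, and Eq.~\eqref{main}
takes the form
\begin{equation}
\label{eta}
\eta\,(1-\eta)\ge\frac{(m^2+|\mu|^2)\,L^2}{16\pi^2}\,.
\end{equation}
{\em A unitary tachyonic neutrino that is purely left-handed at high energy
cannot be both canonical and causal up to any distance.} This applies to
the theories of Refs.~\cite{Re1997,Ra2010,ReCaCi2021}.

\subsection{Purely Left-Handed Fields}

Exact handedness is compatible with Eq.~\eqref{can} alone. That condition
requires $q\ge m$, because Eq.~\eqref{m2} is nonnegative as
$f\to f_0\zeta$. Conversely, for $q\ge m$, put $v=1$, $\mu=0$ and
$\lambda=\lambda_L$ in Eq.~\eqref{field}. Now $\omega=|\vec k|>E$, and the
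$\Pi_\pm$ are helicity projectors. The field contains only left-handed
neutrinos and right-handed antineutrinos, and it is canonical up to $L$.
This proves statement~(i).

For a field that is canonical up to $L$, we measure the failure of
causality by the distance of $B$ from the local operators,
\begin{equation}
\beta=\inf_b\;\sup_{f,g}\;\big|\langle g,[B-b(\vec p)]f\rangle\big|\,.
\end{equation}
Here $b$ runs over Hermitian matrix polynomials, and $f,g$ over unit
vectors in $\mathcal D$. If some $b$ gives a finite supremum $\beta'$, then
Eq.~\eqref{schwarz} yields
\begin{equation}
\|bf\|\le\big(\|\vec\nabla f\|^2-m^2\|f\|^2\big)^{1/2}+\beta'\|f\|\,.
\end{equation}
Again $b$ has degree at most one. Two such polynomials differ by a
constant, so $v$ is unambiguous. It retains the meaning found in
Sec.~\ref{helicity}, since $B-b$ changes the mean of $k^0$ only by $O(1)$.
Inserting $f_0\zeta$ and using Eq.~\eqref{traces}, we find
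\begin{equation}
\label{beta}
\beta\ge\max\big(0,\;|v|\,q-\sqrt{q^2-m^2}\,\big)\,.
\end{equation}

The field~\eqref{field} with $\mu=0$ and $\lambda=\lambda_L$ attains this
value for every $|v|\le1$. Indeed, by Eqs.~\eqref{parseval}
and~\eqref{Kmodel},
\begin{equation}
\langle g,(B-h)f\rangle=\int\dd\lambda_L\;\hat g^\dagger
\big[E(\Pi_+-\Pi_-)-h\big]\hat f\,.
\end{equation}
The matrix in brackets has norm $\max(0,|v||\vec k|-E)$. This is a
nonincreasing function of $|\vec k|$, and $|\vec k|\ge q$ on the support of
$\lambda_L$. Equation~\eqref{parseval} then gives the reverse of
Eq.~\eqref{beta}. For $v=1$ we obtain statement~(ii). The minimum is close
to $m^2L/(4\pi)$ when $mL\ll1$.

\subsection{Schwinger Terms}

Finally, we keep causality and drop the canonical normalization. By
Eq.~\eqref{caus}, $\tr K(0,\vec r)=P(\vec p)\,\delta^3(\vec r)$ for $r<L$,
with some polynomial $P$. {\em If $K\neq0$ and $\deg P\le2n+1$, then}
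\begin{equation}
\label{order}
mL\le2\pi(n+1)\,.
\end{equation}
Let $\tau$ be the positive measure on $|\vec k|\ge m$ obtained from
$\tr\rho$ by integration over $k^0$. Then
\begin{equation}
\label{sumrule}
\int G\,\dd\tau=\int\frac{\dd^3k}{(2\pi)^3}\,G\,P
\end{equation}
for every Schwartz function $G$ whose Fourier transform has compact support
in $r<L$. Suppose that Eq.~\eqref{order} fails. Choose $\ell<L$ such that
$a=2\pi/\ell$ satisfies $(n+1)a<m$, and set
\begin{equation}
G_\ell(\vec k)=\frac{\sin^2(|\vec k|\ell/2)}
{\vec k^2\,\prod_{j=1}^{n+1}(\vec k^2-j^2a^2)}\,.
\end{equation}
This function is entire, of exponential type $\ell$, bounded for real
$\vec k$, and nonnegative on the support of $\tau$. Let $u\ge0$ be a radial
Schwartz function with $u(0)=1$ and a compactly supported Fourier
transform. For small $\epsilon>0$, the product
$G_\ell(\vec k)\,u(\epsilon\vec k)$ is admissible in Eq.~\eqref{sumrule}.

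On the right-hand side we may replace $P$ by its angular average $\bar P$,
an even polynomial in $|\vec k|$ of degree at most $2n$. By dominated
convergence, the limit $\epsilon\to0$ is
\begin{equation}
\frac1{4\pi^2}\int_{-\infty}^\infty\dd s\;
\frac{\bar P(s)\,\sin^2(s\ell/2)}{\prod_{j=1}^{n+1}(s^2-j^2a^2)}=0\,.
\end{equation}
The integral vanishes because partial fractions reduce it to symmetric
integrals of $\sin^2(s\ell/2)/(s\mp ja)$, and each of these functions is
odd about $s=\pm ja$. Fatou's lemma now gives $\int G_\ell\,\dd\tau=0$, so
$\tau$ is concentrated on the spheres $|\vec k|\in a\mathbb N$. Two choices
of $\ell$ with irrational ratio force $\tau=0$, and hence $K=0$. This
proves Eq.~\eqref{order}.

To attain the bound, multiply $\lambda_L$ by
$\prod_{j=1}^n(\vec k^2-j^2q^2)$. The resulting measure is positive and
supported in $|\vec k|\ge(n+1)q\ge m$. For $r<L$, its Fourier transform is
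a differential operator of order $2n$ applied to $\delta^3$. With this
measure and $v=\mu=0$, the argument of Sec.~\ref{quant} gives a field that
is causal up to $L$. This completes statement~(iii). Since $\deg P$ does
not depend on $L$, no unitary field with $K\ne0$ is causal at all
distances.

\section{Insight into Lorentz Violation}
\label{lorentz}

Our vacuum singles out a frame, as do the vacua of
Refs.~\cite{JeWu2012,Re1997,Ra2010,ReCaCi2021}. Inside the causal region,
the anticommutator depends on that frame in a simple way. From
Eq.~\eqref{Klocal},
\begin{equation}
\label{split}
\{\chi(x),\chi^\dagger(0)\}=
\big[v\,(\ii\partial_t-\vec\sigma\cdot\vec p)
+(1-v)\,\ii\partial_t\big]\,\ii\Delta(x)\,.
\end{equation}
The first term is $v$ times the covariant anticommutator of
Ref.~\cite{JeWu2012}. The second breaks boost invariance. Its role becomes
clear from the right-chiral field. Equations~\eqref{chiral}
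and~\eqref{Kcos} give, at equal times and for $r<L$,
\begin{equation}
\{\xi(\vec r),\xi^\dagger(\vec 0)\}=
\left[\frac{2(1-v)}{m^2}\,\vec p^{\,2}-1\right]\delta^3(\vec r)\,.
\end{equation}
At $v=1$ this is $-\delta^3$, which is negative on every ball. No
subsidiary condition of the Gupta--Bleuler type can therefore produce field
operators on a positive Hilbert space while leaving the covariant
anticommutator intact near the origin. For $v<1$, the gradient term
restores the sign, because $\vec p^{\,2}\ge q^2$ on the ball and
$2(1-v)q^2\ge(1-v^2)q^2\ge m^2$.

The smallest coefficient of the noncovariant term is
$1-\sqrt{1-m^2/q^2}\approx(mL)^2/(8\pi^2)$. As an illustration, take
$m=10^{-2}\,\mathrm{eV}$, $\mu=0$ and $\eta=10^{-4}$. Equation~\eqref{eta}
then allows exact microcausality up to $L\approx2.5\,\mu\mathrm m$, far
beyond nuclear and atomic distances. The momentum threshold of the
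corresponding field is $\kappa\approx0.5\,\mathrm{eV}$.

\section{Neutrinoless Double Beta Decay}
\label{bb}

At second order in the weak interaction, neutrinoless double beta decay
involves the contraction of two fields $\chi$. This is the off-diagonal
block of Eq.~\eqref{prop},
\begin{equation}
\label{lnv}
S^{12}(k)=\frac{\mu\;w(\vec k)}{k^2+m^2+\ii\epsilon}\,.
\end{equation}
For ordinary light Majorana neutrinos, the corresponding expression is
$m_{\beta\beta}/k^2$, at exchanged momenta of order
$100\,\mathrm{MeV}$~\cite{Ro2012}. Since $w\to1$ faster than any power,
$\mu$ takes the place of $m_{\beta\beta}$. By Eq.~\eqref{main}, its
possible values are exactly those with
\begin{equation}
|m_{\beta\beta}|^2\le(1-v^2)\left(\frac{2\pi}{L}\right)^2-m^2\,.
\end{equation}
{\em A unitary field can thus solve the tachyonic Dirac equation and still
mediate the decay.}

The opposite conclusion was drawn in Ref.~\cite{JeWu2012} from the absence
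of self-conjugate solutions of Eq.~\eqref{dirac}. However, lepton number
can be broken by the anticommutators while the wave equation remains
unchanged. This happens even in the covariant theory with indefinite
metric. There, $\{\chi,\chi^\dagger\}=-\{\xi,\xi^\dagger\}=\delta^3$ at
equal times, and the other anticommutators vanish. For real $\theta$, the
left-chiral field
\begin{equation}
\nu=\chi\cosh\theta+\xi^c\sinh\theta
\end{equation}
is canonical and solves Eq.~\eqref{kg}. Equation~\eqref{chiral} gives
\begin{subequations}
\begin{align}
(\ii\partial_t+\vec\sigma\cdot\vec p)\,\nu
&=m\,(\xi\cosh\theta+\chi^c\sinh\theta)\,,\\
\nu^c&=\chi^c\cosh\theta-\xi\sinh\theta\,.
\end{align}
\end{subequations}
Hence $\{\ii\partial_t\nu,\nu^{c\dagger}\}=m\sinh2\theta\;\delta^3$ at
equal times. A weak current built from $\nu$ has $v=1$ and
$\mu=m\sinh2\theta$, which is unbounded. (For a related formulation with
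Majorana mass terms and a sterile field of negative metric, see
Ref.~\cite{Ch2004}.) It is positivity that limits the Majorana mass.

The necessary condition also covers flavor mixing. Suppose that several
flavors are jointly canonical and causal up to $L$, and that $-m^2$ in
Eq.~\eqref{kg} is replaced by a Hermitian matrix with eigenvalues of either
sign. For test functions of electron flavor, $-m^2$ in Eq.~\eqref{m2}
becomes the $ee$ element $m_\beta^2$ of that matrix. The same steps give
\begin{equation}
|m_{\beta\beta}|^2-m_\beta^2\le(1-v^2)\,(2\pi/L)^2\,.
\end{equation}
For $v=1$, this reduces to the familiar inequality
$|m_{\beta\beta}|\le m_\beta$ of the ordinary theory.

\section{Conclusions}
\label{conclu}

The choice between localizability and unitarity made in
Ref.~\cite{JeWu2012} can be avoided in a bounded region. The
fields~\eqref{field} solve the tachyonic Dirac equation with real energies
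and positive norms. Whenever Eq.~\eqref{main} holds, they can be chosen
with the unfiltered $\delta$ function for $\chi$ and exact microcausality
up to the distance $L$. {\em No unitary field with the same $m$, $v$ and
$\mu$ has these properties beyond the range allowed by Eq.~\eqref{main}.}

The construction has a cost. It uses a preferred frame, it admits a small
fraction of wrong-helicity states, and it modifies the spectrum at low
momenta. Its anticommutator also has a tail beyond $L$.
Sections~\ref{limits} and~\ref{lorentz} show that the finite range, the
helicity admixture and the noncovariant term in Eq.~\eqref{split} are
required by unitarity, and they give the optimal value of each.

None of this is evidence that neutrinos are tachyons, and we have not
confronted the modified spectrum with beta-decay data. It does change what
double beta decay can tell us: {\em an observation of the neutrinoless mode
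would not, by itself, exclude the tachyonic Dirac equation.}

\end{document}
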